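# A unified Casson–Lin invariant for the unitary forms of SL(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunfield and Rasmussen proved that, for a small knot, the signed counts of irreducible $\mathrm{SU}(2)$ and $\mathrm{SL}_2(\mathbb R)$ representations with a given elliptic meridian have constant sum. We extend this conservation law to higher rank. For a class of knots containing all small knots, we count irreducible representations into $\mathrm{SU}(n)$ and $\mathrm{SU}(n-1,1)$ with prescribed regular elliptic meridian. We prove that the $\mathrm{SU}(3)$ and $\mathrm{SU}(2,1)$ counts add up to a single integer $h_3(K)$. For any knot and any $n$, the same holds for the sum over all $\mathrm{SU}(p,q)$ with $p+q=n$, provided that no representations escape to infinity. Modulo 3, the invariant $h_3(K)$ is the second coefficient of the Conway polynomial. This produces irreducible representations even when the rank two invariants vanish.

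## 1. Introduction

Let $K$ be an oriented knot in $S^3$, with group $\pi$ and meridian $\mu$. Lin [Lin] defined a signed count of the irreducible $\mathrm{SU}(2)$ representations of $\pi$ in which $\mu$ is traceless. Herald [He] and Heusener–Kroll [HK] allowed an arbitrary trace $c$. Their count jumps as $c$ crosses a finite set $D_K$ determined by the Alexander polynomial $\Delta_K$.

Dunfield and Rasmussen found what compensates for these jumps. Suppose $K$ is *small*, so that its exterior has no closed essential surface. They defined a count of $\mathrm{SL}_2(\mathbb R)$ representations and proved [DR, Theorem 1.2] that
$$h(K)=h^c_{\mathrm{SU}(2)}(K)+h^c_{\mathrm{SL}_2(\mathbb R)}(K)\tag{1.1}$$
is independent of $c\in[-2,2]\setminus D_K$. We show that, for elliptic meridians, this is the case $n=2$ of a law for the groups $\mathrm{SU}(p,q)$ with $p+q=n$.

Fix $n\ge2$. Let $\mathcal A$ be the set of diagonal unitary $n\times n$ matrices with distinct eigenvalues. For $\epsilon\in\{\pm1\}^n$, taken up to overall sign, let $U_\epsilon$ be the unitary group of the Hermitian form $\operatorname{diag}(\epsilon)$. For $t\in\mathcal A$, put
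$$X^t_\epsilon=\{\rho\colon\pi\to U_\epsilon \mid \rho(\mu)=t\}/T,\qquad X^t=\bigcup_\epsilon X^t_\epsilon,\qquad X=\bigcup_t X^t,$$
where $T$ is the diagonal unitary torus modulo scalars, acting by conjugation. If $\det t=1$, these representations lie in $\mathrm{SU}(p,q)$, where $(p,q)$ is the signature of $\epsilon$.

The role of $D_K$ is played by the following set $D\subset\mathcal A$. We have $t\in D$ if some reducible $\rho\in X^t$ satisfies $H^1(\pi;\operatorname{Hom}(W',W))\ne0$ for every splitting $\mathbb C^n=W\oplus W'$ into nonzero invariant subspaces. For $n=2$, this says that $\Delta_K(t_1/t_2)=0$.

Call $K$ *nearly small* if every closed incompressible surface in its exterior contains a loop freely homotopic to a meridian. Small knots are nearly small. So are prime alternating knots [Me] and Montesinos knots [Oe].

**Theorem 1.1.** *Let $K$ be nearly small, and let $U_\epsilon$ be isomorphic to $\mathrm U(n)$ or $\mathrm U(n-1,1)$. For each $t\in\mathcal A\setminus D$ there is an integer invariant $h^t_\epsilon(K)$, locally constant in $t$, which counts the irreducible points of $X^t_\epsilon$ with signs and multiplicities. If it is nonzero, then $X^t_\epsilon$ contains an irreducible representation.*

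For $n=3$ this gives one $\mathrm{SU}(3)$ count and three $\mathrm{SU}(2,1)$ counts, according to which eigenline of the meridian is negative. Our main result relates them.

**Theorem 1.2.** *Let $K$ be nearly small, for example small. There is an integer $h_3(K)$ such that*
$$h_3(K)=h^t_{+++}(K)+h^t_{-++}(K)+h^t_{+-+}(K)+h^t_{++-}(K)\qquad\text{for all }t\in\mathcal A\setminus D.$$

Smallness enters only through compactness. Say that $K$ is *$n$-proper* if $X\to\mathcal A$ is a proper map. Nearly small knots are 2-proper and 3-proper by Proposition 2.1, so Theorem 1.2 is a case of the following.

**Theorem 1.3.** *If $K$ is $n$-proper, then $h^t_\epsilon(K)$ is defined for every $\epsilon$ and every $t\in\mathcal A\setminus D$. Moreover, there is an integer invariant $h_n(K)$ such that*
$$h_n(K)=\sum_{\epsilon\in\{\pm1\}^n/\pm} h^t_\epsilon(K)\qquad\text{for all }t\in\mathcal A\setminus D.$$

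For $n=2$ this is (1.1) with $c\in(-2,2)$, up to an overall sign (Remark 6.1). The integer $h_n(K)$ is also the total count at any $t\in D$, once the relations of $\pi$ are generically perturbed. For an arbitrary knot and arbitrary $n$, the law holds on each open part of $X$ that is proper over a connected open subset of $\mathcal A$; see Proposition 5.2(4).

### 1.1. Applications

Let $\Sigma_n(K)$ be the $n$-fold cyclic branched cover of $K$, and let $a_2(K)$ be the coefficient of $z^2$ in the Conway polynomial.

**Theorem 1.4.** *If $n$ is prime and $K$ is $n$-proper, then*
$$h_n(K)\equiv\frac{|H_1(\Sigma_n(K))|-1}{n}\pmod n.$$
*In particular, $h_3(K)\equiv a_2(K)\pmod 3$ for every nearly small knot.*

**Corollary 1.5.** *Let $K$ be nearly small with $a_2(K)\not\equiv0\pmod3$, and let $n=3$. Every $t\in\mathcal A\setminus D$ of determinant one is the image of $\mu$ under an irreducible representation into $\mathrm{SU}(3)$ or $\mathrm{SU}(2,1)$. If $t$ is close to the identity, the target is $\mathrm{SU}(2,1)$. If $K$ is small and fibered, then $D$ has measure zero.*

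The figure-eight knot satisfies all these hypotheses, although both terms of (1.1) vanish for it. In particular, $h_3(K)$ is not a function of $h(K)$.

### 1.2. Sketch of the definition

As in [Lin], we view representations as the fixed points of a braid acting on a product of conjugacy classes. We perturb the braid by holomorphic flows that preserve all the real forms at once. An irreducible fixed point is counted with the sign of a torsion $\tau$, which is given by one algebraic formula for every real form.

In a generic one-parameter family, an irreducible fixed point can disappear only by cancelling against another, or by reaching a reducible one with exactly two summands. In the second case the family continues on the other side, and the Hermitian form changes sign on one summand. We show that $\tau$ keeps its sign through this transition. The irreducible fixed points for all $2^{n-1}$ choices of $\epsilon$ thus form one oriented manifold, and $h_n(K)$ is the degree of its projection to the parameter space.

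### 1.3. Earlier work

For $n=2$ the transition just described is that of Frohman–Klassen [FK], which [DR] turns into a resolution of the real character variety. That resolution uses configurations of points in $S^2$, $\mathbb E^2$ and $\mathbb H^2$, and relies on the reducible characters being isolated. In higher rank they are not isolated, and they have many strata. We use transversality to avoid all but one type of degeneration. Liu [Liu] used Lin's braid model and its complexification to obtain a local mod 2 relation in rank two, valid for all knots.

The count of irreducible $\mathrm{SU}(3)$ representations is known to depend on perturbations. For homology spheres, Boden and Herald [BH] correct it with a spectral flow term. In Theorem 1.2 the correction is instead a count of $\mathrm{SU}(2,1)$ representations. Boden and Harper [BHa] define $\mathrm{SU}(n)$ Casson–Lin invariants of links using projective representations, for which there are no reducibles. The role of twisted cohomology in deforming reducible $\mathrm{SL}_n(\mathbb C)$ representations is studied in [HP]. Transitions between $\mathrm{SU}(3)$ and $\mathrm{SU}(2,1)$ for the figure-eight knot are computed in [FGKRT].

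### 1.4. Open problems

1. For $n\ge4$, properness is a real hypothesis: it fails for the trefoil when $n=6$ (Example 7.1). Is there a conserved count without it? We do not settle this.
2. Does $D$ have measure zero for every small knot when $n=3$? If not, then on the interior of $D$ our law concerns only perturbed counts.
3. Is $h_3(K)$ determined by $h(K)$ and $\Delta_K$?

### 1.5. Plan of the paper

Section 2 proves compactness, and Section 3 sets up the perturbations. Section 4, the core of the paper, describes the solutions near a reducible. Sections 5 and 6 prove Theorems 1.1–1.3. Section 7 contains the applications.

## 2. Background on character varieties

Let $G=\mathrm{PGL}_n(\mathbb C)$ act on matrices by conjugation. Put $\mathfrak g=\mathfrak{sl}_n(\mathbb C)$, with the form $\langle\zeta,\zeta'\rangle=\operatorname{tr}(\zeta\zeta')$.

### 2.1. Blocks

Let $x$ be a tuple of matrices in $U_\epsilon$, one of which is $t\in\mathcal A$. An $x$-invariant subspace is spanned by coordinate vectors, so it has an invariant orthogonal complement. Hence $\mathbb C^n$ is canonically a sum of irreducible coordinate subspaces $W_a$, which we call the *blocks* of $x$.

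The stabilizer of $x$ in $G$ is the torus of matrices that are scalar on each block. We write $\mathfrak s$ for its Lie algebra and $S$ for its intersection with $T$. The nonzero weights of $S$ on $\mathfrak g$ are indexed by pairs $a\neq b$, with weight spaces $\operatorname{Hom}(W_b,W_a)$. For an $S$-module $M$ with these weights we write
$$M=M_0\oplus\bigoplus_{a\ne b}M_{ab},$$
and call the second summand the *moving part*.

By Schur's lemma, $x$ lies in $U_{\epsilon'}$ exactly when the product $\epsilon\epsilon'$ is constant on each block. So an irreducible tuple determines $\epsilon$ up to sign. Likewise, two such irreducible tuples that are $G$-conjugate are $T$-conjugate.

### 2.2. Compactness

**Proposition 2.1.** *If $K$ is nearly small and $U_\epsilon$ is isomorphic to $\mathrm U(n)$ or $\mathrm U(n-1,1)$, then $\bigcup_tX^t_\epsilon\to\mathcal A$ is proper.*

*Proof.* The definite case is clear. Suppose that properness fails in the other case. Curve selection for semialgebraic sets, followed by Puiseux expansion, gives a representation $\rho$ of $\pi$ into the unitary group of $\operatorname{diag}(\epsilon)$ over $\mathbb C((s))/\mathbb R((s))$ with two properties. The matrix $\rho(\mu)$ is diagonal over $\mathbb C[[s]]$ and reduces at $s=0$ to some $t\in\mathcal A$. Some entry of some $\rho(\gamma)$ has a pole.

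The form has Witt index one, so this unitary group acts without inversions on a tree, its Bruhat–Tits building [BT]. The lattice $\mathbb C[[s]]^n$ is a vertex $v$, whose stabilizer consists of the matrices without poles. The edges at $v$ correspond equivariantly to the isotropic lines in $\mathbb C^n$.

The eigenlines of $t$ are the coordinate axes, and none of these is isotropic. So $\mu$ fixes $v$ but no edge at $v$, and therefore fixes no other point of the tree. It follows that the peripheral subgroup fixes $v$, that $\pi$ has no fixed vertex, and that no conjugate of $\mu^{\pm1}$ fixes an edge.

By [CS, Proposition 2.3.1], a nontrivial action on a tree in which the peripheral subgroup fixes a vertex yields a closed incompressible surface whose fundamental group fixes an edge. This surface contains no loop freely homotopic to a meridian, a contradiction. ∎

## 3. Braids and perturbations

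### 3.1. The fixed point problem

Write $K$ as the closure of a braid $\beta\in B_m$. Let $\mathcal A_{\mathbb C}$ be the set of invertible diagonal matrices with distinct eigenvalues, and put
$$\mathcal C=\{(t,x_1,\dots,x_m)\mid t\in\mathcal A_{\mathbb C},\ \text{each $x_i$ is conjugate to }t\}.$$
Recording eigenlines identifies $\mathcal C$ with $\mathcal A_{\mathbb C}\times Q$, where $Q=(G/T_{\mathbb C})^m$. The $i$th braid generator acts by
$$(x_i,x_{i+1})\mapsto(x_ix_{i+1}x_i^{-1},\,x_i).$$
This action commutes with $G$ and preserves $t$ and $\Pi(x)=x_1\cdots x_m$. It also commutes with the antiholomorphic involution $\sigma_\epsilon$ that applies $g\mapsto\operatorname{diag}(\epsilon)(g^*)^{-1}\operatorname{diag}(\epsilon)$ to every matrix.

Let $N\subset Q$ be the submanifold where $x_m=t$. Let $N_\epsilon$ be the fixed set of $\sigma_\epsilon$ in $N$, and put $N_{\mathbb R}=\bigcup_\epsilon N_\epsilon$. By Artin's presentation of $\pi$, for $t\in\mathcal A$ we have
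$$X^t=\{x\in N_{\mathbb R}\mid\beta(x)=x\}/T.$$

Right translation identifies $V=T_xQ$ with $\bigoplus_i\mathfrak m_i$, where $\mathfrak m_i=(1-\operatorname{Ad}x_i)\mathfrak g$. Put $g_i=x_1\cdots x_i$. The infinitesimal action $\delta\colon\mathfrak g\to V$ and the derivative $\phi=d\Pi\cdot\Pi^{-1}\colon V\to\mathfrak g$ are given by
$$(\delta\zeta)_i=(1-\operatorname{Ad}x_i)\zeta,\qquad \phi(v)=\sum_i\operatorname{Ad}(g_{i-1})v_i.$$
Define a bilinear form on $V$ by
$$B(v,v')=\sum_{i<j}\langle\operatorname{Ad}(g_{i-1})v_i,\operatorname{Ad}(g_{j-1})v'_j\rangle+\sum_i\langle(1-\operatorname{Ad}x_i)^{-1}v_i,v_i'\rangle,$$
with the inverse taken on $\mathfrak m_i$. Up to normalization, its skew part is the quasi-Hamiltonian form of [AMM]. We need only the following properties.

**Lemma 3.1.** *The form $B$ is regular on $\mathcal C$, $G$-invariant and nondegenerate, and*
$$B(\delta\zeta,v)=\langle\zeta,\phi(v)\rangle.\tag{3.1}$$
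*Hence $\operatorname{im}\phi=(\ker\delta)^\perp$, and $B$ pairs $V/\delta\mathfrak g$ perfectly with $\ker\phi$.*

*Proof.* The form is block triangular with nondegenerate diagonal blocks. We have $\operatorname{Ad}(g_{i-1})(\delta\zeta)_i=\operatorname{Ad}(g_{i-1})\zeta-\operatorname{Ad}(g_i)\zeta$. So the first sum in $B(\delta\zeta,v)$ telescopes to $\langle\zeta,\phi(v)\rangle-\sum_j\langle\zeta,v_j\rangle$. The second sum is $\sum_j\langle\zeta,v_j\rangle$. ∎

### 3.2. Perturbations

Let $\mathfrak M$ be the space of regular $G$-invariant vector fields on $\mathcal C$ that annihilate $t$ and $\Pi$. It is closed under the Lie bracket. By Hilbert's finiteness theorem, it is a finitely generated module over $\mathbb C[\mathcal C]^G$. Call a field *real* if it is invariant under one, and hence every, $\sigma_\epsilon$.

**Lemma 3.2.** *Let $t\in\mathcal A$ and $x\in N_{\mathbb R}$.*

1. *Every vector in $(\ker\phi)_0$ equals $\xi(x)$ for some $\xi\in\mathfrak M$.*
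2. *Every $S$-invariant symmetric bilinear form on $V/\delta\mathfrak g$ equals $(v,v')\mapsto B(v,d\xi(v'))$ for some $\xi\in\mathfrak M$ vanishing at $x$.*

*Proof.* For $q\in\mathbb C[\mathcal C]^G$, define $\xi_q$ by $B(v,\xi_q)=dq(v)$ for $v$ tangent to $Q$. Then $\xi_q\in\mathfrak M$ by (3.1).

The tuple $x$ is semisimple, so its $G$-orbit is closed. Since $G$ is reductive, every invariant jet along this orbit is the jet of an invariant regular function. Thus $dq(x)$ can be any $S$-invariant linear form on $V/\delta\mathfrak g$, which gives (1). Alternatively, we can take $dq(x)=0$ and prescribe any $S$-invariant Hessian, which gives (2). ∎

Choose real generators $\xi_1,\dots,\xi_r$ of $\mathfrak M$. For $p\in\mathbb C^r$, let $\psi_p$ be the composition of the flows of the $\xi_j$ for times $p_j$. When $p$ is small, $\psi_p$ is defined on a $G$-invariant neighborhood of any given compact set. For $\lambda=(t,p)$, let $f_\lambda$ be the restriction of $\psi_p\circ\beta$ to the fiber over $t$. This map is holomorphic and $G$-equivariant, and it preserves $\Pi$. It commutes with every $\sigma_\epsilon$ when $\lambda$ is *real*, meaning that $t\in\mathcal A$ and $p\in\mathbb R^r$.

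From now on, $x$ stays in a fixed compact subset of $N_{\mathbb R}$. The real parameter $\lambda$ ranges over a small ball $\Lambda$ about a point $(t,0)$, with complexification $\Lambda_{\mathbb C}$. The next lemma lets us use Lemma 3.2 at $p\neq0$. Its proof is Hermann's argument for singular foliations [Hm].

**Lemma 3.3.** *If $\Lambda$ is small enough, the following holds for all $\lambda$, $x$ and $\xi\in\mathfrak M$. There is $\dot p\in\mathbb C^r$ such that the field $\eta=(\partial_{\dot p}\psi_p)\circ\psi_p^{-1}$ agrees with $\xi$ at $x$, and $d(\eta-\xi)$ vanishes on the moving part of $V$.*

*Proof.* Write $[\xi_i,\xi_j]=\sum_kc_{ij}^k\xi_k$ with invariant coefficients. The pushforwards of the $\xi_j$ by the flow of $\xi_i$ then satisfy a linear differential equation with invariant coefficients. So they are combinations of the $\xi_k$ with invariant holomorphic coefficients.

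The field $\eta_j=(\partial_{p_j}\psi_p)\circ\psi_p^{-1}$ is an iterated pushforward of $\xi_j$. Hence $\eta_j=\sum_kC_{jk}\xi_k$, where the matrix $C$ is invariant and equals the identity at $p=0$. For small $p$ it is invertible on our compact set. Therefore $\xi=\sum b_j\eta_j$ with the $b_j$ invariant. Take $\dot p=(b_j(x))$. Then $\xi-\eta=\sum(b_j-b_j(x))\eta_j$, and the $S$-invariant covectors $db_j$ vanish on the moving part. ∎

## 4. Resolving the reducible locus

### 4.1. The deformation complex

A *solution* is a pair $(\lambda,x)\in\Lambda\times N_{\mathbb R}$ with $f_\lambda(x)=x$, considered modulo $T$. Setting $L=d_xf_\lambda$, we obtain a complex of $S$-modules
$$0\to\mathfrak g\xrightarrow{\ \delta\ }V\xrightarrow{\ 1-L\ }V\xrightarrow{\ \phi\ }\mathfrak g\to0.\tag{4.1}$$
Its cohomology at both ends is $\mathfrak s$. Write $H^1$ and $H^2$ for the middle groups. Counting Euler characteristics shows that they are isomorphic $S$-modules.

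Suppose $x$ is irreducible. Choose a left inverse $\delta^\flat$ of $\delta$ and a right inverse $\phi^\sharp$ of $\phi$. The torsion of (4.1) is
$$\tau=\det\big((v,\zeta)\mapsto((1-L)v+\phi^\sharp\zeta,\ \delta^\flat v)\big),$$
computed on $V\oplus\mathfrak g$. It is independent of the choices, and it is nonzero exactly when $H^1=0$. It is real because $\sigma_\epsilon$ acts on the complex.

**Lemma 4.1.** *For $a\ne b$, the form $B$ induces a perfect pairing of $H^1_{ab}$ with $H^2_{ba}$.*

*Proof.* For $\zeta\in\mathfrak s$, the one-form $\theta_\zeta=\langle\zeta,\phi\rangle=B(\delta\zeta,\cdot)$ is preserved by $f_\lambda$, because $\Pi$ is. It vanishes at $x$, where its derivative is $(v,v')\mapsto B([\zeta,v],v')$. So $L$ preserves this bilinear form. Since $L$ commutes with $\mathfrak s$, it preserves $B$ on $V_{ab}\times V_{ba}$.

Together with (3.1), this shows that the pairing is well defined. By Lemma 3.1, no nonzero class of $H^1_{ab}$ annihilates $H^2_{ba}$. The same holds with $a$ and $b$ exchanged, so the dimensions agree. ∎

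Put $d_{ab}=\dim H^1_{ab}=d_{ba}$, and call $\sum_{a<b}d_{ab}$ the *defect* of the solution. Join the blocks $W_a$ and $W_b$ by an edge when $d_{ab}>0$. Call the solution *linked* if the resulting graph is connected.

When $p=0$, each $x_i$ has disjoint spectra on the different blocks. Then $V_{ab}$ is the space of all cocycles on the free group with values in $\operatorname{Hom}(W_b,W_a)$, and so
$$H^1_{ab}=H^1(\pi;\operatorname{Hom}(W_b,W_a)).$$
Thus $t\in D$ exactly when $X^t$ contains a linked reducible point.

### 4.2. A local model

We use a Kuranishi reduction that keeps track of the identity $\Pi\circ f_\lambda=\Pi$.

**Lemma 4.2.** *Let $(\lambda_0,x)$ be a solution. There are $S$-equivariant holomorphic germs $y$, $F$, $c$ on $\Lambda_{\mathbb C}\times H^1$ at $(\lambda_0,0)$, with values in $N$, $H^2$ and $\operatorname{Hom}(H^2,\mathfrak s)$ respectively. They satisfy $y(\lambda_0,0)=x$, $cF=0$, and the following.*

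1. *If $x\in N_\epsilon$, then $y$ and $F$ commute with $\sigma_\epsilon$. The map $y$ identifies the $\sigma_\epsilon$-fixed zeros of $F$, modulo $S$, with a neighborhood of $(\lambda_0,x)$ among the solutions in $N_\epsilon$.*
2. *If $F(\lambda,k)=0$, then the complex (4.1) at $y(\lambda,k)$ contains*
$$0\to\mathfrak s\to H^1\xrightarrow{\partial_kF}H^2\xrightarrow{\ c\ }\mathfrak s\to0\tag{4.2}$$
*with acyclic quotient. If $y(\lambda,k)$ is irreducible, then $\tau$ is the torsion of (4.2) times a factor that has a nonzero limit at $(\lambda_0,0)$.*
3. *At $(\lambda_0,0)$ we have $\langle\zeta,(\partial_kc)e\rangle=B([\zeta,k],e)$ for $\zeta\in\mathfrak s$, $k\in H^1$ and $e\in H^2$.*

*Proof.* The group generated by $S$ and the $\sigma_\epsilon$ that fix $x$ is compact. We make all choices invariant under it. Identify a neighborhood of $x$ in $Q$ holomorphically with a neighborhood of $0$ in $V$. Choose a complex slice $Y\subset N$ to the $T_{\mathbb C}$-orbit of $x$, so that $V=T_xY\oplus\delta\mathfrak g$. For $y\in Y$, put $\mathbf F(\lambda,y)=y-f_\lambda(y)$.

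The $\mathfrak g$-valued function $\Theta(y)=\log(\Pi(y)\Pi(x)^{-1})$ is preserved by $f_\lambda$. Hence
$$A\mathbf F=0,\qquad\text{where}\quad A(\lambda,y)=\int_0^1d\Theta_{y-s\mathbf F}\,ds.$$
At a zero of $\mathbf F$ we have $A=d\Theta$. This is $\phi$ followed by the automorphism $\operatorname{ad}\Theta/(e^{\operatorname{ad}\Theta}-1)$ of $\mathfrak g$, which is near the identity.

Write $A=(A_{\mathfrak s},A_\perp)$ with respect to $\mathfrak g=\mathfrak s\oplus\mathfrak s^\perp$. Split $V=I\oplus H^2\oplus V''$, where $I=\operatorname{im}(1-L)$ and $I\oplus H^2=\ker\phi$. Near $(\lambda_0,x)$, the map $A_\perp$ is an isomorphism on $V''$. So $\ker A_\perp$ is a graph over $I\oplus H^2$, and $\mathbf F$ takes values in this graph.

Regard $H^1$ as a summand of $T_xY$. By the implicit function theorem, the $I$-component of $\mathbf F$ vanishes exactly on a graph $y(\lambda,k)$ over $\Lambda_{\mathbb C}\times H^1$. Let $F$ be the $H^2$-component of $\mathbf F$ on this graph. Let $c$ be the restriction of $A_{\mathfrak s}$ to the part of $\ker A_\perp$ that lies over $H^2$. Then $cF=0$, and $F$ vanishes exactly where $\mathbf F$ does. The slice theorem for the compact group $T$ acting on $N_\epsilon$ gives (1).

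At a zero of $F$, consider the following four spaces: $\mathfrak s$, the tangent space to $y(\lambda,H^1)$, the part of $\ker A_\perp$ over $H^2$, and $\mathfrak s$ again. They form a subcomplex isomorphic to (4.2). The quotient complex varies continuously and is acyclic at $(\lambda_0,0)$. Multiplicativity of torsion gives (2).

Finally, $A_{\mathfrak s}$ vanishes at $(\lambda_0,x)$, and $\mathbf F$ vanishes to second order along $y(\lambda_0,H^1)$. So $\langle\zeta,(\partial_kc)e\rangle$ is the derivative of $\langle\zeta,d\Theta(e)\rangle$ in the direction $k$. Since $\phi(e)=0$, this equals the derivative of $\theta_\zeta(e)$. That derivative was computed in the proof of Lemma 4.1, which gives (3). ∎

Let $F_0$ be the $H^2_0$-component of $F$. On $\Lambda_{\mathbb C}\times H^1_0$, equivariance gives $F=F_0$, and $\partial_kF$ has components $M_{ab}\colon H^1_{ab}\to H^2_{ab}$.

**Lemma 4.3.** *The derivative of $(F_0,(M_{ab})_{a<b})$ with respect to $p$ is surjective at $(\lambda_0,0)$.*

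*Proof.* Given $\xi\in\mathfrak M$, choose $\dot p$ as in Lemma 3.3. Then $\partial_{\dot p}F_0$ is the class of $-\xi(x)$. By Lemma 3.2(1), this can be any element of $H^2_0$.

If $\xi(x)=0$, then $\partial_{\dot p}F_0$ and $\partial_{\dot p}y$ vanish. In this case $\partial_{\dot p}M_{ab}$ sends $k$ to the class of $-d\xi(k)$. By Lemma 3.2(2), the pairings $B(k',d\xi(k))$ on the spaces $H^1_{ba}\times H^1_{ab}$ with $a<b$ can be prescribed independently. Now apply Lemma 4.1. ∎

**Corollary 4.4.**

1. *A solution that is not linked is not a limit of irreducible solutions.*
2. *The defect is upper semicontinuous.*
3. *The parameters admitting a solution of defect at least $j$ lie in a countable union of smooth images of manifolds of dimension at most $\dim\Lambda-j$.*

*Proof.* If the graph is disconnected, consider the circle in $S$ that rescales the blocks of one component. It acts trivially on $H^1$, so it fixes all nearby solutions in the slice. This proves (1).

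By Lemma 4.2(2), the group $H^1$ of a nearby solution is an equivariant subquotient of that of $x$. This proves (2).

The nearby solutions with the same number of blocks and the same defect as $x$ have $k\in H^1_0$, $F_0=0$ and $M_{ab}=0$. By Lemma 4.3 and the equality $\dim H_0^1=\dim H_0^2$, they lie in a real submanifold of dimension at most $\dim\Lambda-\sum_{a<b}d_{ab}^2$. Countably many such neighborhoods suffice, which proves (3). ∎

### 4.3. Gluing the real forms

A *wall point* is a solution with exactly two blocks and defect one. Let $\mathcal M$ be the space of irreducible solutions and wall points, for all $\epsilon$ together.

**Proposition 4.5.** *Each point of $\mathcal M$ has a neighborhood that is a real analytic manifold of dimension $\dim\Lambda$, in which the irreducible solutions are dense. Let $\operatorname{Jac}$ be the Jacobian of the projection to $\Lambda$ in local coordinates. At irreducible solutions near the given point, $\tau=\kappa\cdot\operatorname{Jac}$, where the factor $\kappa$ has a nonzero limit at that point.*

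*Proof.* We use the following fact. Suppose $\Phi(\lambda,v)$ is a submersion with as many components as there are variables $v$. On $\Phi^{-1}(0)$, the Jacobian of the projection to $\lambda$ is a nowhere vanishing multiple of $\det\partial_v\Phi$.

At an irreducible solution we have $\mathfrak s=0$, and $F$ is a submersion by Lemma 4.3. The torsion of (4.2) is $\det\partial_kF$, so the claim follows.

At a wall point, $S$ is a circle. The point lies in exactly two of the real loci, say $N_\epsilon$ and $N_{\epsilon'}$. The involution $\sigma_{\epsilon'}$ is $\sigma_\epsilon$ composed with $-1\in S$. Write
$$H^1=H^1_0\oplus\mathbb Ck_+\oplus\mathbb Ck_-,\qquad H^2=H^2_0\oplus\mathbb Ce_+\oplus\mathbb Ce_-,$$
where $S$ acts with weights $0,1,-1$ and $k_-=\sigma_\epsilon k_+$. Let $(w,z_+,z_-)$ be the corresponding coordinates on $H^1$, and put $u=z_+z_-$.

The fixed set of $\sigma_\epsilon$ is given by $w$ real and $z_-=\bar z_+$. Modulo $S$, it is the half-space $u\ge0$. The fixed set of $\sigma_{\epsilon'}$ is given by $w$ real and $z_-=-\bar z_+$. Modulo $S$, it is the half-space $u\le0$. Thus the two real forms together are parametrized by real $(w,u)$, and the irreducible points are those with $u\ne0$.

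Identify $\mathfrak s$ with $\mathbb C$. By equivariance,
$$F=(F_0,\ z_+F_+,\ z_-F_-),\qquad c(e_\pm)=z_\mp\gamma_\pm,$$
where $F_0$, $F_\pm$ and $\gamma_\pm$ are holomorphic functions of $(\lambda,w,u)$. The identity $cF=0$ becomes
$$c(F_0)+u(\gamma_+F_++\gamma_-F_-)=0.$$
At the base point, $\gamma_-$ is a nonzero multiple of $B(k_+,e_-)$ by Lemma 4.2(3). It is therefore nonzero, by Lemma 4.1. Consequently, when $u\ne0$, the equation $F=0$ is equivalent to
$$F_0=F_+=0.\tag{4.3}$$
When $u=0$ we have $F_+=M_{12}$, so (4.3) describes exactly the wall points.

By Lemma 4.3, the map $(F_0,F_+)$ is a submersion in the variable $p$ alone. So (4.3) defines a complex manifold in which the set $u\ne0$ is dense. That dense set is invariant under complex conjugation of $(\lambda,w,u)$, and hence so is the whole manifold. Its real points form a manifold of dimension $\dim\Lambda$, which is a neighborhood of the wall point in $\mathcal M$.

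It remains to compute the torsion of (4.2) at a zero with $u\ne0$. Take $-dz_-/z_-$ as the left inverse of the first map, and $e_-/(z_+\gamma_-)$ as the right inverse of the last. Since $F_+=0$ at the point, the torsion is
$$\pm\frac{1}{z_+z_-\gamma_-}\det\frac{\partial(F_0,\,z_+F_+)}{\partial(w,\,z_+)}=\pm\frac1{\gamma_-}\det\frac{\partial(F_0,F_+)}{\partial(w,u)},$$
with a constant sign. The factors $z_+z_-$ have cancelled. The claim now follows from Lemma 4.2(2) and the fact stated at the start of the proof. ∎

## 5. Definition of the invariant

Let $K$ be any knot, and let $Z$ be a compact open subset of $X^t$. Choose an open set $\mathcal U\subset N_{\mathbb R}/T$ with compact closure, such that
$$\mathcal U\cap X^t=\overline{\mathcal U}\cap X^t=Z.$$
Take the ball $\Lambda$ about $(t,0)$ so small that no solution lies on $\partial\mathcal U$. In this section we consider only solutions in $\mathcal U$. They form a space that is proper over $\Lambda$.

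Call $\lambda$ *generic* if all its reducible solutions have defect zero and all its irreducible solutions have $\tau\ne0$. Almost every $\lambda$ is generic, by Corollary 4.4(3), Proposition 4.5 and Sard's theorem. A generic $\lambda$ has finitely many irreducible solutions, by compactness and Corollary 4.4(1).

**Theorem 5.1.** *The sum of $\operatorname{sign}\tau$ over the irreducible solutions, for all $\epsilon$ together, is the same for every generic $\lambda\in\Lambda$.*

*Proof.* Let $\Lambda^\circ$ be the set of parameters with no solution of defect two or more. By Corollary 4.4, its complement is closed and has codimension at least two. So $\Lambda^\circ$ is open and connected.

A limit of points of $\mathcal M$ is a limit of irreducible solutions, so it is linked. A linked solution of defect at most one is either irreducible or a wall point. Hence $\mathcal M$ is proper over $\Lambda^\circ$.

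By Proposition 4.5, the space $\mathcal M$ is a topological manifold. Discard the components on which $\tau$ vanishes identically, as these lie over no generic parameter. On the remaining components, the irreducible solutions with $\tau\ne0$ are dense, by analyticity. Near each such solution, orient $\mathcal M$ so that the projection to $\Lambda$ has local degree $\operatorname{sign}\tau$.

In the charts of Proposition 4.5, the ratio $\tau/\operatorname{Jac}$ is real and has a nonzero limit at the center. So it has constant sign near the center, and our orientation extends over all the remaining components. The sum in the statement is then the degree of a proper map from an oriented manifold to the connected manifold $\Lambda^\circ$. ∎

We call this integer the *index* of $Z$, and denote it by $\operatorname{ind}Z$. It does not depend on $\mathcal U$, since the solutions accumulate only on $Z$ as $\lambda\to(t,0)$.

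**Proposition 5.2.** *For every knot and every $n$, the index has the following properties.*

1. *It is additive under disjoint unions.*
2. *If $Z$ is a single irreducible point with $\tau\ne0$, then $\operatorname{ind}Z=\operatorname{sign}\tau$.*
3. *If $Z$ contains no linked point, then $\operatorname{ind}Z=0$.*
4. *Suppose $\mathcal Z\subset X$ is open and is proper over a connected open set $\Omega\subset\mathcal A$. Then $\operatorname{ind}(\mathcal Z\cap X^t)$ is independent of $t\in\Omega$.*

*Proof.* Part (1) is clear. Part (2) follows from the implicit function theorem, and part (3) from Corollary 4.4(1). For (4), choose $\mathcal U$ for the set $\mathcal Z\cap X^t$. Openness and properness give $\mathcal U\cap X^{t'}=\mathcal Z\cap X^{t'}$ for all $t'$ near $t$. Theorem 5.1 then shows that the index is locally constant. ∎

## 6. Proof of invariance

### 6.1. Independence of choices

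Given two generating lists for $\mathfrak M$, concatenate them. A generic parameter for either list is also a generic parameter for the combined list, with the same solutions. So the two lists give the same index. By the same argument, the index can be computed from a sufficiently small generic parameter for *any* finite list of real fields in $\mathfrak M$.

By Markov's theorem, it remains to consider conjugation and stabilization of $\beta$.

*Conjugation.* A braid $\gamma$ acts on $\mathcal C$, preserving $t$, $\Pi$ and $\mathfrak M$, and commuting with $G$ and the $\sigma_\epsilon$. It carries the fixed points of $\psi_p\beta$ to those of $(\gamma\psi_p\gamma^{-1})(\gamma\beta\gamma^{-1})$, and it identifies their complexes (4.1).

Since $K$ is a knot, all entries of a point of $X^t_\epsilon$ are conjugate to $t$ within $U_\epsilon$. This remains true for nearby points of $N_\epsilon$. So if $x$ is a solution in $N_\epsilon$, then an element of $U_\epsilon$, unique up to diagonal matrices, moves $\gamma(x)$ back into $N_\epsilon$. The solutions therefore correspond, with the same $\epsilon$, defect and torsion.

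*Stabilization.* Extend each $\xi_j$ by zero to $m+1$ strands. The perturbed map for the stabilized braid is then $f_\lambda\times\mathrm{id}$, precomposed with the $m$th braid generator or its inverse. In either case, its fixed points are the tuples $(x,x_m)$ with $f_\lambda(x)=x$.

Write tangent vectors as $(v,v')\in V\oplus\mathfrak m_m$, and put $d=v'-v_m$. Let $\iota$ include $\mathfrak m_m$ as the last summand of $V$. For the two signs of stabilization, the middle map of (4.1) sends $(v,v')$ to
$$\big((1-L)v-L\iota\operatorname{Ad}(x_m)d,\ d\big)\qquad\text{or}\qquad\big((1-L)v-L\iota d,\ \operatorname{Ad}(x_m)^{-1}d\big).$$
The change of variables $(v,v')\mapsto(v,d)$ has determinant one, and so does $\operatorname{Ad}(x_m)$ on $\mathfrak m_m$. Using the inverses $(v,v')\mapsto\delta^\flat v$ and $(\phi^\sharp,0)$, we see that $\tau$ is unchanged. The cohomology is unchanged as an $S$-module, so the defect is too.

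Thus the index depends only on $K$ and $Z$.

### 6.2. The main theorems

*Proof of Theorems 1.1–1.3.* Suppose that $\bigcup_tX^t_\epsilon$ is proper over $\mathcal A$, and let $t\notin D$. No reducible point of $X^t$ is linked. By Corollary 4.4(1), the irreducible part $X^{t,\mathrm{irr}}_\epsilon$ is compact and open in $X^t$. Define
$$h^t_\epsilon(K)=\operatorname{ind}X^{t,\mathrm{irr}}_\epsilon.$$
This vanishes if the set is empty. By the same corollary, the irreducible part remains proper over a small ball about $t$. So $h^t_\epsilon(K)$ is locally constant, by Proposition 5.2(4). With Proposition 2.1, this proves Theorem 1.1.

Now let $K$ be $n$-proper. By Proposition 5.2(4), the index of $X^t$ is constant on each component of $\mathcal A$. Conjugation by permutation matrices permutes these components transitively. It preserves $\mathfrak M$, $N_{\mathbb R}$ and $\tau$, so it preserves the index. Therefore
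$$h_n(K):=\operatorname{ind}X^t$$
is independent of $t\in\mathcal A$.

If $t\notin D$, then $X^t$ is the disjoint union of the sets $X^{t,\mathrm{irr}}_\epsilon$ and its reducible part. The reducible part is compact and open, and has index zero by Proposition 5.2(3). Additivity gives Theorem 1.3. When $n=3$, every $U_\epsilon$ is covered by Proposition 2.1, and Theorem 1.2 follows. ∎

**Remark 6.1.** For $n=2$ the two real forms are $\mathrm{SU}(2)$ and $\mathrm{SU}(1,1)\cong\mathrm{SL}_2(\mathbb R)$. A closed $m$-braid gives an $m$-bridge presentation of $K$. For this presentation, the submanifolds intersected in [DR] are the diagonal and the graph of $\beta$ in $\{(x,x')\mid\Pi(x)=\Pi(x')\}$, modulo conjugation. The graph of $f_\lambda$ is a small isotopy of the latter. For both real forms, the orientations in [DR] come from the exact sequences defined by $\delta$ and $\phi$. So the sign of a transverse intersection is $\operatorname{sign}\tau$ times a sign depending only on $\beta$. Our two counts are thus those of (1.1), up to a common sign. None of our proofs uses this comparison.

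## 7. Properties and applications

### 7.1. The cyclic symmetry

Boden and Friedl [BF1, BF2] showed that the irreducible characters fixed under twisting by $n$th roots of unity are the metabelian ones, and they counted them. We localize $h_n(K)$ at these characters.

*Proof of Theorem 1.4.* Put $\omega=e^{2\pi i/n}$ and $t_0=\operatorname{diag}(1,\omega,\dots,\omega^{n-1})$. Define an automorphism of $\mathcal C$ of order $n$ by
$$\nu(t,x)=(t',\omega x),\qquad t'_j=\omega t_{j-1},$$
with indices taken modulo $n$. It commutes with $G$, with $\beta$ and with the $\sigma_\epsilon$. It preserves $B$, $\mathfrak M$ and the fiber over $t_0$. After conjugating by a cyclic permutation matrix, it acts on $N_{\mathbb R}/T$. We work over $t_0$ with a $\nu$-invariant neighborhood $\mathcal U$ of $X^{t_0}$. Call a solution *symmetric* if its $G$-orbit is fixed by $\nu$.

**Step 1: the unperturbed symmetric solutions.** The blocks of a symmetric solution give a partition of $\mathbb Z/n$ that is invariant under translation. Since $n$ is prime, the solution is abelian or irreducible. As $\Delta_K(1)=\pm1$, we have $\Delta_K(\omega^j)\ne0$ for $0<j<n$. So the abelian solution has defect zero.

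Let $x$ be irreducible, with $gxg^{-1}=\omega x$. Then $g^n$ is scalar, and the $x_i$ cyclically permute the $n$ eigenlines of $g$. So the representation is induced from a character of the kernel of $\pi\to\mathbb Z/n$. This character kills $\mu^n$, and hence factors through the finite group $H_1(\Sigma_n(K))$.

Conversely, each character of $H_1(\Sigma_n(K))$ induces a unitary representation with meridian conjugate to $t_0$. The deck group fixes only the trivial character. So the others induce irreducible representations, and they fall into
$$\ell=\frac{|H_1(\Sigma_n(K))|-1}{n}$$
conjugacy classes.

Fix such an $x$, and take $g$ unitary. The map $\nu_x(y)=g^{-1}(\omega y)g$ preserves $N$, fixes $x$, and acts on the complex (4.1). The invariant part of that complex is
$$0\to\mathfrak c\to\mathfrak c^m\to\mathfrak c^m\to\mathfrak c\to0,\tag{7.1}$$
where $\mathfrak c$ is the Cartan subalgebra centralizing $g$. Every $x_i$ acts on $\mathfrak c$ by the same cyclic permutation $w$, whose eigenvalues are $\omega,\dots,\omega^{n-1}$. Thus (7.1) is the sum of the Burau complexes at these roots of unity. It is acyclic, because $\Delta_K(\omega^j)\ne0$. In particular, $\nu_x$ fixes no nonzero vector of $H^1$ or $H^2$.

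**Step 2: symmetric perturbations.** Perturb using real generators of the module $\mathfrak M^\nu$ of $\nu$-invariant fields. Suppose a solution is not symmetric. Then its $n$ translates lie in disjoint closed $G$-orbits, so the function $q$ in Lemma 3.2 can be chosen $\nu$-invariant. The proofs of Lemmas 3.3 and 4.3 then apply unchanged. These lemmas use only the parameter $p$. So for almost every small $p$, each nonsymmetric solution over $t_0$ is either reducible of defect zero or irreducible with $\tau\ne0$. The irreducible ones occur in free $\nu$-orbits, on which $\tau$ is constant. They contribute zero modulo $n$.

For small $p$, every symmetric solution is near one of those in Step 1. Near the abelian one, all solutions are reducible of defect zero. Near an irreducible $x$, choose the model of Lemma 4.2 to be $\nu_x$-equivariant. Since $H^1$ and $H^2$ have no invariant vectors, there is exactly one symmetric solution nearby, namely $y(\lambda,0)$.

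We can arrange that its torsion is not identically zero as a function of $p$. The real $\mathbb Z/n$-modules $H^1$ and $H^2$ are isomorphic, by counting Euler characteristics. Choose a real equivariant map $V/\delta\mathfrak g\to\ker\phi$ that induces an isomorphism between them. By Lemma 3.2(1), this map is the derivative at $x$ of a field $\sum q_i\xi_i'$, where $\xi_i'\in\mathfrak M$ and the $q_i$ are invariant functions vanishing at $x$.

Take the real part of this field, average it over $\nu$, and add it to our list. Flowing along it for a small nonzero time keeps $x$ a solution and makes $\partial_kF$ invertible. By analyticity, all $\ell$ symmetric irreducible solutions now have $\tau\ne0$ for almost every $p$. So almost every small $p$ is generic, and by Section 6.1 it computes $h_n(K)$.

**Step 3: signs.** There is nothing to check when $n=2$, so let $n$ be odd. At a symmetric irreducible solution, choose $\delta^\flat$ and $\phi^\sharp$ real and equivariant. Then $\tau$ is the product of real determinants on the isotypic summands for $\nu_x$.

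Each nontrivial summand has a complex structure that commutes with the map, so its determinant is nonnegative. On the invariant summand at $p=0$, all the maps in (7.1) commute with $w$. As $w$ has no real eigenvalues, the same reasoning applies. That determinant is nonzero by Step 1, so it is positive, and it stays positive for small $p$. Hence each of the $\ell$ solutions contributes $+1$, and $h_n(K)\equiv\ell\pmod n$.

Finally, let $n=3$ and let $\nabla$ be the Conway polynomial. Then $|H_1(\Sigma_3(K))|$ is the value of $\nabla(z)^2$ at $z^2=-3$. This is congruent to $1-6a_2$ modulo 9. So $\ell\equiv-2a_2\equiv a_2\pmod3$. ∎

### 7.2. Existence of representations

*Proof of Corollary 1.5.* By Theorem 1.4 we have $h_3(K)\neq0$. The first claim then follows from Theorems 1.1 and 1.2.

For the second claim, consider a unitary representation with $\|\rho(\mu)-1\|\le\eta$ in the operator norm. Let $x_1,\dots,x_j$ be the images of the Wirtinger generators, in order along $K$, and put $d=\max\|x_a-x_b\|$. If the $b$th arc passes over the end of the $a$th, then
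$$\|x_{a+1}-x_a\|=\|[x_b-1,\ x_a-x_b]\|\le2\eta d.$$
Hence $d\le2j\eta d$. So $\rho$ is abelian once $\eta<1/(2j)$, and the $\mathrm{SU}(3)$ count vanishes near the identity.

For the last claim, let $t\in D$. Either $\Delta_K(t_i/t_j)=0$ for some $i\neq j$, or $X^t$ contains a sum $\rho'\oplus\chi$ with $\rho'$ irreducible of rank two and $H^1(\pi;\rho'\otimes\chi^{-1})\ne0$. A small knot has only finitely many real rank two characters with a given meridian trace [DR, Section 3]. So there are finitely many $\rho'$ with given meridian eigenvalues. If $K$ is fibered, the Wang sequence shows that each $\rho'$ allows only finitely many values of $\chi(\mu)$. By Fubini's theorem, $D$ has measure zero. ∎

### 7.3. Failure of properness in higher rank

**Example 7.1.** The trefoil is not 6-proper. The 3-fold cyclic cover of its exterior is Seifert fibered over a disk with three cone points of order two. Consider the hyperbolic structures on the sphere with cone angles $\pi,\pi,\pi$ and a fixed small fourth angle. Their holonomies give an unbounded family of $\mathrm{SU}(1,1)$ characters of the cover, in which $\mu^3$ lies in a fixed elliptic conjugacy class.

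Inducing to $\pi$ gives an unbounded family of $\mathrm U(3,3)$ representations. The eigenvalues of $\mu$ are the cube roots of two distinct numbers on the unit circle, so they are distinct. Thus $X^t$ is noncompact for some $t\in\mathcal A$.
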